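# Exact multifractal spectra of radially disordered graphs, and their stability to disorder within rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radial disorder, in which all sites at a given distance from a root share one random energy, produces multifractal eigenstates on trees and hypercubes. Logan and Roy computed the exponents of the $L+1$ radially symmetric states by assuming a single localisation length and uniformly distributed localisation centres. Without either assumption, we prove a variational formula for the exponents of all $N$ eigenstates, degenerate levels being taken in a random basis. On the tree it confirms and extends the earlier exponents. On the hypercube it changes them, because the decay rate depends on position: for example, the band-averaged $\tau_2$ tends to $0.373$, rather than zero, as the disorder vanishes. We then add independent disorder on every site of the hypercube, with a strength that is an inverse power of $\ln N$. The radial states remain extended and non-ergodic. For Cauchy radial disorder, and for Gaussian radial disorder with $W\ge\sqrt\pi$, their exponents are preserved to any prescribed accuracy.

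## I. Introduction

In short-ranged single-particle models, multifractal wavefunctions are usually confined to critical points [2]. On graphs of exponentially growing volume they can fill a whole phase, as on finite Cayley trees [3] and on the Fock-space graphs of many-body localised systems [4]. Exact exponents in such settings are scarce, which makes solvable mechanisms valuable.

Logan and Roy [1] identified one such mechanism. Radial disorder splits a tree or hypercube into one-dimensional chains, and exponential decay along a chain competes with the growth in the number of sites per row. They evaluated this competition for the chain containing the root, using a profile $e^{-|r-r_E|/\xi}$ with constant $\xi$ and uniform $r_E$, and compared the outcome with exact diagonalisation. They left open the effect of additional disorder within the rows.

Several ingredients have an earlier history. The chain decomposition of radial trees, and localisation on the chains, are established rigorously [5,6], and a transversally periodic perturbation of the binary tree was treated in Ref. [7]. Rifkind and Virág [8] and Ducatez [9] described eigenvectors of homogeneous random chains by gluing two solutions at a random centre, an idea we use below. A related competition between an exponential profile and branching governs the non-Hermitian skin effect on trees [10]. The radial eigenstates of the clean hypercube are Krawtchouk polynomials, whose moments were determined by Kirshner and Samorodnitsky [11].

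This work goes beyond Ref. [1] in three respects. First, the eigenstate profiles and exponents are derived from the Hamiltonian, for every chain and for each individual state. Second, we show that on the hypercube a constant $\xi$ is correct only at zero energy, and obtain the exponents that replace those of Ref. [1]. Third, we prove that multifractality on the hypercube survives a perturbation which destroys the radial symmetry and is larger than any inverse power of $N$.

### A. Graphs and radial disorder

Both graphs have $n=L+1$ rows $r=0,\dots,L$, and we write $y_r=r/n$. Row $r$ has $N_r=K^r$ sites on the rooted tree ($K\ge2$), and $N_r=\binom Lr$ sites on the hypercube. Thus $\ln N_r=nS(y_r)+O(\ln L)$, with

$$
S(y)=y\ln K\quad\text{(tree)},\qquad S(y)=h(y)\equiv-y\ln y-(1-y)\ln(1-y)\quad\text{(hypercube)}.
$$

The total number of sites obeys $\ln N=nS_*+O(1)$, where $S_*=\ln K$ or $\ln 2$ respectively.

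The nearest-neighbour hopping is $1$ on the tree. It is $1/n$ on the hypercube, so that energies there are measured in units of $n$. Every site of row $r$ has energy

$$
\mathcal E_r=\sigma(y_r)\,\omega_r,\qquad \sigma=1\ \ \text{(tree)},\qquad \sigma(y)=\sqrt{y(1-y)}\ \ \text{(hypercube)}. \tag{1}
$$

The $\omega_r$ are independent, with a common bounded density $\rho$ and $\langle|\omega|^\alpha\rangle<\infty$ for some $0<\alpha\le1$. The models of Ref. [1] take $\omega$ uniform on $[-W,W]$ for the tree, and Gaussian with standard deviation $W$ for the hypercube. We denote the Hamiltonian by $H$.

### B. Measures of multifractality

The inverse participation ratios (IPRs) of a normalised state are $\mathcal L_q=\sum_i|\psi(i)|^{2q}$, with $q>0$. The exponent of an individual state is $-\ln\mathcal L_q/\ln N$. The typical exponent $\tau_q^{\rm typ}$ is the large-$L$ limit of its average over states and disorder.

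"With high probability" means with probability tending to one as $L\to\infty$. Constants $C$ may change from line to line. They may depend on $\rho$, $K$, $q$ and an accuracy $\delta$, but not on $L$, the chain or the energy.

### Organisation of the paper

Section II derives the general formula. It is applied to trees in Sec. III and to the hypercube in Sec. IV. Disorder within rows is treated in Sec. V, and Sec. VI concludes.

## II. Fragmented chains

### A. Sectors and exponents

Write the hopping as $U+U^\dagger$, where $U$ raises the row index. Let $\mathcal M_k$ be the space of real functions on row $k$ annihilated by $U^\dagger$. On the tree, $U^\dagger U=K$ on all rows but the last. On the hypercube, $nU$ is a spin raising operator, and $\mathcal M_k$ consists of lowest-weight vectors of spin $L/2-k$. Repeated application of $U$ therefore gives the standard decomposition

$$
H=\bigoplus_k J_k\otimes 1_{\mathcal M_k},\qquad d_k\equiv\dim\mathcal M_k=N_k-N_{k-1},
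$$

with $N_{-1}=0$. The chain $J_k$ occupies rows $k,\dots,L$ on the tree, and rows $k,\dots,L-k$ on the hypercube. It has site energies $\mathcal E_r$, and hopping $b_r=b_\kappa(y_r)$ between rows $r-1$ and $r$. Here $\kappa=k/n$, and $b_\kappa$ is defined on an interval $I_\kappa$ by

$$
\begin{aligned}
b_\kappa(y)&=\sqrt K, & I_\kappa&=[\kappa,1] &&\text{(tree)},\\
b_\kappa(y)&=\sqrt{y(1-y)-\kappa(1-\kappa)}, & I_\kappa&=[\kappa,1-\kappa] &&\text{(hypercube)}.
\end{aligned}\tag{2}
$$

The root sector $k=0$ is the one considered in Ref. [1].

A normalised eigenvector $A$ of $J_k$ gives $d_k$ degenerate states $A\otimes\chi$. We take the $\chi$ to be a Haar-random orthonormal basis of $\mathcal M_k$; no choice arises for $k=0$. The *centre* of $A$ is $x=y_c$, where the row $c$ maximises $|A_c|$ among rows with $\sigma(y_c)>0$.

Let $\gamma(u,\beta)$ be the Lyapunov exponent, at energy $u$, of an infinite homogeneous chain with site energies $\omega_j$ and hopping $\beta$. The local decay rate is

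$$
\gamma_\kappa(y,E)=\gamma\!\left(\frac{E}{\sigma(y)},\frac{b_\kappa(y)}{\sigma(y)}\right).
$$

**Result 1.** *Fix $q>0$ and $\delta>0$. With high probability, every eigenvector of every $J_k$, with energy $E$ and centre $x$, satisfies on every row of its chain*

$$
\left|\frac1n\ln|A_r|+\Big|\int_x^{y_r}\gamma_\kappa(y,E)\,dy\Big|\right|\le\delta. \tag{3}
$$

*Moreover, for each of the $N$ eigenstates of $H$, $-\ln\mathcal L_q/\ln N$ lies within $\delta$ of*

$$
\tau_q(\kappa,x,E)=\frac1{S_*}\min_{y\in I_\kappa}\left\{2q\Big|\int_x^y\gamma_\kappa(y',E)\,dy'\Big|+(q-1)S(y)\right\}. \tag{4}
$$

The proof occupies the next three subsections.

### B. Determinants at fixed energy

We use two standard facts about the homogeneous chain [12]. These are Furstenberg's theorem, $\gamma>0$, and the Thouless formula, $\gamma(u,\beta)+\ln\beta=\int\ln|u-u'|\,\nu(du')$, where $\nu$ is the density of states.

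Let $T$ be an $m\times m$ symmetric tridiagonal matrix, with diagonal $\omega_j-u_j$ and off-diagonal elements $\beta_j\in[0,\beta_{\max}]$. Put $F=\langle\ln|\det T|\rangle$. The following estimates are uniform in the $u_j$ and $\beta_j$.

*(i) Single sites.* A diagonal element $g$ of $T^{-1}$ has the form $1/(\omega_j-Z)$, with $Z$ independent of $\omega_j$. Hence $\mathrm P(|g|>t)\le2\|\rho\|_\infty/t$.

Next, for any $Z$ independent of $\omega$ with $\mathrm P(|Z|>t)\le C/t$, the variable

$$
\ln\frac{|\omega-u-Z|}{1+|u|} \tag{5}
$$

has exponentially decaying tails. The upper tail follows from the moment condition on $\omega$. For the lower tail, consider the event that the ratio is below $t<1/16$. If $1+|u|\le t^{-1/2}$, its probability is at most $2\|\rho\|_\infty t^{1/2}$. Otherwise it requires $|\omega|+|Z|\ge t^{-1/2}/2$, which has probability $O(t^{\alpha/2})$.

*(ii) Fluctuations.* As a function of $\omega_j$, $\ln|\det T|$ equals $\ln[|\omega_j-Z_j|/(1+|Z_j|)]$ plus a term independent of $\omega_j$, where $Z_j$ depends only on the other energies. Apply (i) conditionally on those energies. The martingale increments obtained by revealing $\omega_1,\omega_2,\dots$ then have uniformly bounded conditional exponential moments. Bernstein's inequality gives

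$$
\mathrm P\big(\big|\ln|\det T|-F\big|>t\big)\le2\exp[-\min(t,t^2/m)/C]. \tag{6}
$$

*(iii) Cutting a bond.* Remove a bond $\beta$, and let $g_\pm$ be the adjacent end elements of the inverses of the two pieces. Then

$$
\frac{\det T}{\det T_{\rm cut}}=1-\beta^2g_-g_+,\qquad \frac{\det T_{\rm cut}}{\det T}=1+\beta^2g\,g_+,
$$

where $g$ is the diagonal element of $T^{-1}$ just left of the cut. By (i), each cut changes $F$ by at most $C$. For constant parameters it follows that $\Phi(u,\beta)=\lim F/m$ exists and that $|F-m\Phi|\le C$. The Thouless formula identifies $\Phi=\gamma+\ln\beta$. (Wegner's bound on the averaged density of states [12] justifies the limit under the logarithm.)

*(iv) Continuity.* Divide row and column $j$ of $T$ by $(1+|u_j|)^{1/2}$. The entries become continuous functions of the $\beta_j$ and of $v_j=u_j/(1+|u_j|)\in[-1,1]$. By Gaussian elimination, the logarithm of the rescaled determinant is a sum of $m$ terms of the form (5), so it is uniformly integrable. Hence $F-\sum_j\ln(1+|u_j|)$ is bounded by $Cm$ and, for each $m$, is uniformly continuous in the $(v_j,\beta_j)$. With (iii), this gives

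$$
\gamma(u,\beta)=\ln\frac{1+|u|}{\beta}+\varphi(v,\beta), \tag{7}
$$

where $\varphi$ is continuous on $[-1,1]\times[0,\beta_{\max}]$. Furstenberg's theorem and Eq. (7) imply a uniform bound $\gamma\ge\gamma_{\min}>0$.

Now let $B$ be a block of consecutive rows of $J_k$, excluding for the moment row $0$ of the hypercube. Write $D_B=\det(J_k|_B-E)$ and $\sigma_j=\sigma(y_j)$. Dividing row and column $j$ by $\sigma_j^{1/2}$ produces a matrix $T$ with $u_j=E/\sigma_j$ and bounded $\beta_j=b_j/\sqrt{\sigma_j\sigma_{j-1}}$.

These parameters are constant on the tree. On the hypercube, at distance at least $R$ from both poles, $\sigma_j/\sigma_{j-1}=1+O(1/R)$. There $v_j$ and $\beta_j$ change by $O(R^{-1/2})$ per step, uniformly in $k$ and $E$.

Cut $B$ into pieces of length $m$, choosing first $m$ and then $R$ large. By (iii) and (iv), each piece away from the poles may be replaced by a homogeneous one at a cost of at most $\delta/2$ per row. The boundedly many remaining rows cost $C$ in total. Combining this with Eq. (6), for any $\delta,\lambda>0$ there is a $C$ such that

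$$
\Big|\ln|D_B|-\sum_{j\in B}\Phi_j\Big|\le\delta|B|+C\ln L \tag{8}
$$

with probability at least $1-L^{-\lambda}$, for each fixed $E$. Here $\Phi_j=\Phi(E/\sigma_j,b_j/\sigma_j)+\ln\sigma_j$, which equals $\gamma_\kappa(y_j,E)+\ln b_j$ whenever $b_j>0$.

If $|E|$ is at most a power of $L$, then $\Phi_j=O(\ln L)$. In that range, sums of $\gamma_\kappa(y_j,E)$ over blocks may also be replaced by $n\int\gamma_\kappa\,dy$, with a uniform error $o(L)$. Indeed, the term $\varphi$ in Eq. (7) is bounded, and equicontinuous in $y$ away from the poles. The logarithm is monotone on each half of the chain, and its average over any cell of width $1/n$ is $O(\ln L)$.

### C. Eigenstate profiles

Write $G_B=(J_k|_B-E)^{-1}$. Call a pair $(E,c)$ *regular* if, for every sector and every block $B$ avoiding row $c$, Eq. (8) holds and

$$
\|G_B\|\le L^C. \tag{9}
$$

This property does not involve $\omega_c$.

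Row $0$ of the hypercube causes no difficulty. By Eq. (9), the ratio

$$
D_{[0,t]}/D_{[1,t]}=1/G_{[0,t]}(0,0)=-E-b_1^2G_{[1,t]}(1,1)
$$

has modulus between two powers of $L$. Equation (8) therefore extends to blocks containing that row, with $\Phi_0=0$.

To pass from fixed energies to eigenvalues we use spectral averaging [13]: the spectral measure at row $c$, integrated over $\mathcal E_c\in\mathbb R$, is Lebesgue measure. For any $f\ge0$ that may depend on all the disorder except $\omega_c$, this gives

$$
\Big\langle\sum_{(E,A)}A_c^2\,f(E)\Big\rangle\le\frac{\|\rho\|_\infty}{\sigma_c}\int dE\,\langle f(E)\rangle, \tag{10}
$$

where the sum runs over the eigenpairs of $J_k$.

With high probability $|\omega_r|\le L^{2/\alpha}$ for all $r$. On this event, every eigenpair has $|E|\le L^{C_0}$ and $A_c^2\ge L^{-C_0}$ at its centre, for some $C_0$ depending only on $\alpha$. For the second bound, note that $A_0$ on the hypercube is controlled by $A_1$ and $A_2$ through the eigenvalue equation on row $1$.

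For fixed disorder, Eq. (9) fails on a set of energies of measure at most $2n^4L^{-C}$. For fixed energy, Eq. (8) fails for some block with probability at most $n^3L^{-\lambda}$. Take $f$ to indicate that $|E|\le L^{C_0}$ and $(E,c)$ is irregular, and sum Eq. (10) over $k$ and $c$. For large enough $\lambda$ and $C$, the expected number of irregular eigenpairs on the above event tends to zero. Thus, *with high probability, every eigenvalue forms a regular pair with its own centre.*

For $r<c$, the eigenvalue equation gives

$$
\left|\frac{A_r}{A_c}\right|=\frac{|D_{[k,r-1]}|}{|D_{[k,c-1]}|}\prod_{j=r+1}^cb_j,
$$

where an empty determinant is $1$. Both blocks avoid row $c$. By Eq. (8), the logarithm of the right side is $-\sum_{j=r+1}^c\gamma_\kappa(y_j,E)$, up to an error $2\delta n+C\ln L$. The case $r>c$ is the mirror image. Since $\delta$ is arbitrary, Eq. (3) follows.

### D. Multifractal exponents $\tau_q$

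For $\psi=A\otimes\chi$, the weight on row $r$ is exactly $A_r^2$. On a site $i$ of that row, $\psi(i)=A_r\,e_i\cdot\chi$ for a fixed vector $e_i\in\mathcal M_k$. The graph automorphisms fixing the root are transitive on each row, so $|e_i|^2=d_k/N_r$.

A uniform unit vector obeys $\mathrm P(|e\cdot\chi|>t|e|/\sqrt{d_k})\le2e^{-t^2/2}$. A union bound over all $N^2$ pairs of states and sites gives $\psi(i)^2\le CL\,A_r^2/N_r$ with high probability. Together with the fixed row weight and Jensen's inequality, this shows that

$$
\mathcal L_q\quad\text{and}\quad\sum_r|A_r|^{2q}N_r^{1-q} \tag{11}
$$

agree to within a factor $(CL)^{|q-1|}$. The sum has at most $n$ terms, so its largest term fixes the exponent. Inserting Eq. (3) gives Eq. (4), which completes the proof of Result 1.

Typical exponents also require the distribution of centres. Let $\nu_x$ be the density of states of the homogeneous chain with hopping $b_0(x)$ and site energies $\sigma(x)\omega_j$.

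**Result 2.** *The mean distribution of $(x,E)$ in the root sector converges weakly to $dx\,\nu_x(dE)$. For root-sector states in an energy interval $\mathcal I$ of non-zero weight,*

$$
\tau_q^{\rm typ}=\frac{\int_0^1dx\int_{\mathcal I}\nu_x(dE)\,\tau_q(0,x,E)}{\int_0^1dx\,\nu_x(\mathcal I)}. \tag{12}
$$

By Eq. (3) and $\gamma\ge\gamma_{\min}$, each state has all but a vanishing part of its weight within $o(L)$ rows of its centre. For bounded continuous $f_1$ and $f_2$ it follows that

$$
\frac1n\sum_{\rm states}f_1(x)f_2(E)=\frac1n\sum_rf_1(y_r)\,[f_2(J_0)]_{rr}+o(1).
$$

Near a row with $y_r\to y\in(0,1)$, the coefficients of $J_0$ converge to those of the homogeneous chain. Strong resolvent convergence gives $\langle[f_2(J_0)]_{rr}\rangle\to\int f_2\,d\nu_y$, which proves the first statement.

Equation (12) then follows from Result 1. Here we use that $\tau_q$ is continuous, that $\nu_x$ has no atoms, and that $|\ln\mathcal L_q|\le|q-1|\ln N$ for every state.

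## III. Cayley trees

On the tree, $\gamma_\kappa=\gamma(E,\sqrt K)\equiv\gamma$ is independent of position and sector. The minimum in Eq. (4) is attained at $y=x$, $\kappa$ or $1$, so

$$
\tau_q=\min\left\{(q-1)x,\ \ (q-1)\kappa+\frac{2q\gamma\,(x-\kappa)}{\ln K},\ \ (q-1)+\frac{2q\gamma\,(1-x)}{\ln K}\right\}. \tag{13}
$$

By Result 2, the centres in the root sector are uniform at each energy. For $\kappa=0$, which term of Eq. (13) is smallest does not depend on $x$. Averaging over $x$ at fixed energy gives

$$
\min\left\{\frac{q-1}2,\ \ \frac{q\gamma}{\ln K},\ \ q-1+\frac{q\gamma}{\ln K}\right\}.
$$

This proves the tree formula of Ref. [1], with $\xi=1/(2\gamma)$.

Equation (13) also covers the other sectors. On either graph, sector $\kappa$ contains $N^{S(\kappa)/S_*+o(1)}$ states, so multifractality is shared by exponentially many eigenstates. Nevertheless, almost all of the $N$ states have $S(\kappa)\to S_*$, for which Eq. (4) gives the ergodic value $q-1$. This last statement refers to the random basis within degenerate levels.

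## IV. Hypercube graph

### A. Multifractal exponents $\tau_q$

In the root sector of the hypercube, $\gamma_0(y,E)=\gamma(E/\sigma(y),1)$. At $E=0$ this is a constant $\gamma$, and for $q>1$ Eq. (4) reduces to

$$
\tau_q\ln2=\min\{(q-1)h(x),\ 2q\gamma\min(x,1-x)\}.
$$

Averaging this over uniform $x$ gives the formula of Ref. [1].

The two assumptions behind that formula hold in different circumstances, however. By Result 2, the centres are uniform when the whole band is sampled. In a narrow window about $E=0$ their density is instead proportional to $1/\sqrt{x(1-x)}$, provided the density of states is continuous and positive there. For any $E\ne0$, the decay rate is not constant: Eq. (7) gives

$$
\gamma_0(y,E)=\tfrac12\ln(1/y)+O(1)\qquad(y\to0), \tag{14}
$$

and likewise at the other pole.

This changes the shape of the spectrum. Take $E\neq0$ and $0<x<1$. Near $y=0$, the derivative of the bracket in Eq. (4) is $-\ln(1/y)+O(1)$, so neither pole is a minimiser. Any minimiser $y\ne x$ therefore satisfies

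$$
2q\,\gamma_0(y,E)\,\mathrm{sgn}(y-x)+(q-1)h'(y)=0.
$$

Since $\gamma_0>0$, a given $y$ solves this for at most one $q$.

Now $\tau_q$ is a minimum of functions linear in $q$. If it is linear on an interval, a single $y$ minimises throughout that interval, and so $y=x$. Hence *$\tau_q=(q-1)h(x)/\ln2$ on an interval of $q$ containing $1$, and $\tau_q$ is strictly concave outside it.* By contrast, individual states on the tree have piecewise linear spectra, as do the $E=0$ hypercube states for $q>1$.

### B. Weak disorder

Let $\omega$ be $W$ times a fixed random variable, and send $W\to0$ after $L\to\infty$. For $q>1$, the constant-$\xi$ formula $\tau_q=q/(4\xi\ln2)$ of Ref. [1] vanishes in this limit. The true exponent does not.

As $W\to0$, the density of states converges weakly to that of the clean chain, with a bounded moment of order $\alpha$. By the Thouless formula, $\gamma(u,1)\to\mathrm{arccosh}\max(1,|u|/2)$ locally in $L^1(du)$. Also $0\le\gamma(u,1)\le\langle\ln(2+|u|+|\omega|)\rangle$. The integrals in Eq. (4) therefore converge, uniformly in $x$ and $y$ and locally uniformly in $E\ne0$.

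The limiting law of $(x,E)$ has density $1/[\pi\sqrt{4\sigma(x)^2-E^2}]$ on $|E|<2\sigma(x)$, and its energy marginal is uniform on $[-1,1]$. The decay rate vanishes throughout this allowed region. With $y_E\le1/2$ defined by $2\sigma(y_E)=|E|$, we find for $q>1$

$$
\tau_q\ln2\ \to\ \min_{y\le y_E}\left\{2q\int_y^{y_E}\mathrm{arccosh}\frac{|E|}{2\sigma(y')}\,dy'+(q-1)h(y)\right\}. \tag{15}
$$

This is positive for $0<|E|\le1$. Physically, the states cannot reach the poles, because the local bandwidth there is smaller than $|E|$. The same barrier controls the moments of the clean Krawtchouk states [11].

For $q=2$ the band average can be found in closed form. Take $0<E<1$ and put $y=1/(1+e^{2\theta})$, so that $h'=2\theta$ and $2\sigma=1/\cosh\theta$. The unique stationary point obeys $E\cosh\theta=\cosh(\theta/2)\equiv\mu$, that is, $E=\mu/(2\mu^2-1)$ with $\mu>1$. Differentiating Eq. (15) at this point gives

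$$
\frac{d\tau_2}{dE}\ln 2=4\int_y^{y_E}\frac{dy'}{\sqrt{E^2-4\sigma(y')^2}}=2\,\mathrm{arccosh}\frac{\tanh\theta}{\sqrt{1-E^2}}=\ln\frac{2\mu+1}{2\mu-1}.
$$

Since $\tau_2=1$ at $E=1$, two integrations by parts yield

$$
\ln2\int_0^1\tau_2\,dE=\ln2-\tfrac12\ln3+\int_1^\infty\frac{2\mu^2\,d\mu}{(2\mu^2-1)^2(4\mu^2-1)}.
$$

The last integrand equals $(2\mu^2-1)^{-2}-(2\mu^2-1)^{-1}+2(4\mu^2-1)^{-1}$. The whole-band exponent is therefore

$$
\lim_{W\to0}\tau_2^{\rm typ}=1-\frac{3\ln(1+\sqrt2)-\sqrt2}{2\sqrt2\,\ln2}\simeq0.373. \tag{16}
$$

### C. Cauchy disorder

For Cauchy disorder of half-width $W$, the Lyapunov exponent is known [14] to be the positive solution of

$$
\frac{u^2}{\cosh^2\gamma}+\frac{W^2}{\sinh^2\gamma}=4\beta^2, \tag{17}
$$

which makes Eq. (4) fully explicit. In terms of $\theta$, the inequality $\gamma_0\ge|h'|/2$ is equivalent to $E^2+W^2/(4\sinh^2\theta)\ge1$.

For $|E|\ge1$ it holds at every $y$, so every root-sector state has $\tau_q=(q-1)h(x)/\ln2$ for all $q\ge1$. For $|E|<1$ it fails near the poles, and states centred there have a strictly concave spectrum at large $q$. The clean band edge $|E|=1$ is thus a sharp boundary for multifractality at $q>1$, whatever the value of $W$.

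## V. Hypercube graph with disorder within rows

We now consider $H+\varepsilon V$, where $V$ is diagonal and its $2^L$ entries are independent and uniform on $[-1,1]$. This couples the sectors. Define

$$
\gamma_-(y,E)=\inf_{0<\beta\le1}\gamma\big(E/\sigma(y),\beta\big),
$$

which is a lower bound on the decay rate in every sector. Let $\tau_q^-(x,E)$ be given by Eq. (4), with $\kappa=0$ and with $\gamma_-$ in place of $\gamma_0$.

**Result 3.** *Fix $q>0$ and $\delta>0$. For every sufficiently large $a$, if $\varepsilon$ is drawn uniformly from $[0,L^{-a}]$, the following holds with high probability. Each root-sector level, with centre $x$ and energy $E$, continues to a non-degenerate level of $H+\varepsilon V$ whose eigenvector satisfies*

$$
\tau_q^-(x,E)-\delta\ \le\ -\frac{\ln\mathcal L_q}{\ln N}\ \le\ \tau_q(0,x,E)+\delta. \tag{18}
$$

*For Cauchy disorder, and for any density with $\int\rho^2\le1/(2\pi)$, one has $\tau_q^-=\tau_q$ for all $q$, $x$ and $E$. This includes Gaussian disorder with $W\ge\sqrt\pi$.*

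Ordinary perturbation theory in $\ell^2$ does not suffice here, because the IPRs are exponential in $L$ and can be dominated by the far tails of a state. In the proof, $\delta$ denotes a small parameter that is rescaled at the end.

### A. Isolation of the root-sector levels

We first show that, with high probability, every root-sector eigenvalue $E$ is separated from the rest of the spectrum of $H$ by $\Delta=L^{-C}$. Let $c$ be its centre row.

Within the root sector this follows from Eq. (9), since the eigenvalues of $J_0$ interlace those of $J_0$ with row $c$ deleted. Equation (9) also covers every chain that does not contain row $c$.

For the remaining chains, let $\Sigma_k=b_c^2g_-+b_{c+1}^2g_+$ be the self-energy at row $c$. Here $g_\pm$ are the end elements of $G_B$ for the two adjacent blocks of $J_k$, and are zero for an empty block. The root-sector eigenvalue equation reads $\mathcal E_c-E=\Sigma_0$. The Schur complement of $J_k-E$ at row $c$ is therefore $\Sigma_0-\Sigma_k$, which does not involve $\omega_c$. By block inversion and Eq. (9), it suffices to bound this quantity below by a power of $1/L$.

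Fix $E$ and all site energies except $\mathcal E\equiv\mathcal E_{c+1}$. Row $c+1$ exists because $c\le L-k$ and $k\ge1$. Then

$$
\Sigma_0-\Sigma_k=Z+\frac{B_0}{\mathcal E-z_0}-\frac{B_k}{\mathcal E-z_k},\qquad B_k=b_\kappa(y_{c+1})^2,
$$

with $Z$, $z_0$ and $z_k$ independent of $\mathcal E$. If $c=L-k$, then $B_k=0$ and we set $z_k=0$. Equation (9), for the blocks starting at $c+2$, gives $|z_0|,|z_k|\le L^C$. Crucially, Eq. (2) gives

$$
B_0-B_k=\kappa(1-\kappa)\ge1/(2n).
$$

Over a common denominator, the numerator is a quadratic in $\mathcal E$ with leading coefficients $Z$ and $B_0-B_k-Z(z_0+z_k)$. At least one of these has modulus greater than $L^{-C}$.

We now use the Remez inequality [15]. For a real polynomial $Q$ of degree at most $d$, an interval $I$, and a measurable set $X\subset I$, it states that

$$
\sup_I|Q|\le(4|I|/|X|)^d\,\sup_X|Q|. \tag{19}
$$

With $d=2$, it shows that the set of $|\mathcal E|\le L^{C_0}$ on which $|\Sigma_0-\Sigma_k|<\eta$ has probability at most $L^C\eta^{1/2}$. Choose $\eta$ to be a sufficiently high power of $1/L$. Applying Eq. (10) as in Sec. II C then excludes this event for all root-sector levels and all $k$, which proves the gap.

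From now on we fix such a realisation of the radial disorder and a root-sector state $\psi_0$. For $\varepsilon\le\Delta/8$, there is a unique perturbed level within $\varepsilon$ of $E$, and it is separated from all others by at least $\Delta/2$. Denote its normalised eigenvector by $\psi$, with the sign fixed by $\psi\cdot\psi_0>0$.

### B. Lower bound on the IPRs

Let $r$ be the row with the largest term in the sum (11) for $\psi_0$. Because $\mathcal L_q\ge\min(1,N^{1-q})$, we have $|A_r|^{2q}\ge N^{-|q-1|}/n$. Hence $|\psi_0(i)|\ge e^{-CL}$ on this row.

Fix $V$. For complex $|z|\le\Delta/4$, let $\Pi(z)$ be the Riesz projector of $H+zV$ for the circle of radius $\Delta/2$ about $E$. It is analytic in $z$, with $\|\Pi(z)\|\le2$. For a site $i$ in row $r$, put $f(z)=[\Pi(z)\psi_0](i)$. Then

$$
f(0)=\psi_0(i),\qquad |f(\varepsilon)|\le|\psi(i)|.
$$

Let $Q$ be the Taylor polynomial of $f$ of degree $d=\lfloor\delta L/\ln L\rfloor$. For large $a$, Cauchy's estimates give $|f-Q|\le4e^{-a\delta L/2}$ on $[0,L^{-a}]$. By Eq. (19),

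$$
|Q(\varepsilon)|\ge(4L^2)^{-d}|\psi_0(i)|\ge e^{-3\delta L}|\psi_0(i)|
$$

outside a fraction $L^{-2}$ of that interval. If $a$ is large enough, the remainder is less than half of this bound.

By Markov's inequality, with probability at least $1-2L^{-2}$ over $\varepsilon$, at least half the sites of row $r$ satisfy $|\psi(i)|\ge\frac12e^{-3\delta L}|\psi_0(i)|$. Thus

$$
\mathcal L_q(\psi)\ge\frac{e^{-6q\delta L}}{2^{2q+1}n}\,\mathcal L_q(\psi_0).
$$

A union bound over the $n$ states, together with Result 1, gives the right inequality in Eq. (18).

### C. Upper bound on the IPRs

We first bound the norm $p_r$ of $\psi$ on each row, for every $V$. Let $B$ be a block of $J_k$ avoiding row $c$, let $l$ be its first row, and take $s\le t$ in $B$. Two applications of the resolvent identity give

$$
G_B(s,t)=[1-b_sG_{[l,t]}(s,s-1)]\;G_{[s,t]}(s,t)\;[1-b_{t+1}G_B(t+1,t)],
$$

where a bracket equals $1$ at an end of $B$. The middle factor has modulus $\prod_{j=s+1}^tb_j/|D_{[s,t]}|$. Equations (8) and (9) therefore imply, in every sector,

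$$
|G_B(s,t)|\le L^C\exp\Big(-\sum_{j=s+1}^t[\gamma_-(y_j,E)-\delta]\Big). \tag{20}
$$

Take $\delta<\gamma_{\min}$. Let $H_<$ and $\psi_<$ be the restrictions to rows $r<c$. On those rows define the diagonal weight

$$
w_r=\exp\sum_{j=r+1}^c[\gamma_-(y_j,E)-\delta].
$$

Equation (20) gives $\|w(H_<-E)^{-1}w^{-1}\|\le L^C$.

The eigenvalue equation expresses $(H_<-E)\psi_<$ as a sum of two terms. One is a diagonal operator of norm at most $2\varepsilon$ acting on $\psi_<$. The other is a vector of norm at most $1$ on row $c-1$, where $w_{c-1}\le L^C$. Since $w$ commutes with diagonal operators,

$$
\|w\psi_<\|\le L^C\big(2\varepsilon\|w\psi_<\|+L^C\big).
$$

For large $a$, the first term can be absorbed on the left. The rows $r>c$ are treated in the same way. By Eq. (7), $\gamma_-$ equals $\ln(1+|u|)$ plus a continuous function of $v$, so sums can again be replaced by integrals. For all $V$ and large $L$, we obtain

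$$
p_r\le\bar p_r\equiv\exp\Big(-n\Big|\int_x^{y_r}\gamma_-\,dy\Big|+2\delta n\Big). \tag{21}
$$

For $q\le1$, concavity gives $\mathcal L_q(\psi)\le\sum_r\bar p_r^{\,2q}N_r^{1-q}$, which is the required bound.

For $q>1$ we must also exclude concentration within a row. Write $V_i=\mathrm{erf}(\zeta_i/\sqrt2)$, with independent standard Gaussians $\zeta_i$. First-order perturbation theory gives the exact derivative

$$
\frac{\partial\psi(i)}{\partial\zeta_{i'}}=-\varepsilon\,\frac{dV_{i'}}{d\zeta_{i'}}\,\mathcal R_{ii'}\,\psi(i').
$$

Here $\mathcal R$ is the reduced resolvent of $H+\varepsilon V$ at the perturbed level, so $\|\mathcal R\|\le2/\Delta$, and $|dV/d\zeta|\le1$.

The non-negative matrix with entries $\mathcal R_{ii'}^2$ has all row and column sums at most $\|\mathcal R\|^2$. Its norm on $\ell^q$ is therefore at most $\|\mathcal R\|^2$. Consequently, for every $V$,

$$
\sum_i|\nabla\psi(i)|^{2q}\le\varepsilon^{2q}\sum_i\Big(\sum_{i'}\mathcal R_{ii'}^2\psi(i')^2\Big)^q\le\Big(\frac{2\varepsilon}\Delta\Big)^{2q}\mathcal L_q(\psi).
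$$

Pisier's inequality [16] states that $\langle|f-\langle f\rangle|^{2q}\rangle\le C_q\langle|\nabla f|^{2q}\rangle$ for smooth functions of any number of standard Gaussians. Applying it at each site yields

$$
\big\langle\mathcal L_q(\psi-\langle\psi\rangle_V)\big\rangle_V\le C_q\Big(\frac{2\varepsilon}\Delta\Big)^{2q}\big\langle\mathcal L_q(\psi)\big\rangle_V, \tag{22}
$$

with a constant independent of $N$. Since $\varepsilon/\Delta\to0$, Minkowski's inequality gives $\langle\mathcal L_q(\psi)\rangle_V\le2\mathcal L_q(\langle\psi\rangle_V)$ for large $L$.

Permutations of the hypercube coordinates preserve $H$, $\psi_0$ and the distribution of $V$. The mean $\langle\psi\rangle_V$ is therefore constant on each row, and its row norms are at most $\bar p_r$ by Eq. (21). Hence

$$
\langle\mathcal L_q(\psi)\rangle_V\le2\sum_r\bar p_r^{\,2q}N_r^{1-q}.
$$

Markov's inequality, with a factor $L^2$, and a union bound over the $n$ states give the left inequality in Eq. (18). This half of the argument holds for each fixed $\varepsilon\le L^{-a}$.

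### D. Coincidence of the bounds

We have $\tau_q^-=\tau_q$ whenever $\gamma(u,\beta)$ is non-increasing in $\beta\in(0,1]$. For Cauchy disorder this is immediate from Eq. (17).

For a general density, return to the matrix $T$ of Sec. II B. Its determinant depends on a single bond $\beta$ only through the factor $XX'-\beta^2$, where $X=1/g_-$ and $X'=1/g_+$ are independent. The density of each is a mixture of translates of $\rho$, and so has $L^2$ norm at most $\|\rho\|_2$.

The function $f(z)=\langle\ln|X'-z|\rangle$ is locally absolutely continuous. Its derivative is, up to sign, $\pi$ times the Hilbert transform of the density of $X'$. Thus $\|f'\|_2\le\pi\|\rho\|_2$. The Cauchy–Schwarz inequality and the substitution $z=\beta^2/X$ give

$$
\left|\frac{\partial F}{\partial\beta}\right|=\left|\Big\langle\frac{2\beta}Xf'(\beta^2/X)\Big\rangle\right|\le2\|\rho\|_2\|f'\|_2\le2\pi\|\rho\|_2^2.
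$$

Changing the bonds one at a time shows that $\Phi$ is Lipschitz in $\beta$ with this constant. If $2\pi\|\rho\|_2^2\le1$, then $\gamma=\Phi-\ln\beta$ is non-increasing on $(0,1]$. For a Gaussian, $\|\rho\|_2^2=1/(2\sqrt\pi W)$, so the condition is $W\ge\sqrt\pi$. This completes the proof of Result 3.

Equation (18) remains informative for every admissible density. For $q>1$ and $x\notin\{0,\frac12,1\}$, one has $0<\tau_q^-\le\tau_q<q-1$, so the perturbed states are extended and non-ergodic.

Furthermore, for $E\neq0$, Eq. (7) and $\gamma_-\ge\gamma_{\min}$ show that $|h'|/\gamma_-$ is bounded. Both minima are then attained at $y=x$ when $q$ is close enough to $1$, so the two bounds coincide in that range.

## VI. Concluding remarks

The multifractal spectrum of each eigenstate of a radially disordered tree or hypercube follows from one variational formula, Eq. (4), in which a local Lyapunov exponent competes with the row entropy. On the tree this proves the exponents of Logan and Roy and extends them to all sectors. On the hypercube, the position dependence of the decay rate produces strictly concave spectra and a non-zero weak-disorder exponent. The root-sector multifractality of the hypercube also survives independent on-site disorder of strength $(\ln N)^{-a}$, so it does not require exact radial symmetry.

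The stability result has definite limits. The power $a$ depends on $q$ and $\delta$ and has not been optimised, and one half of Eq. (18) is proved for most couplings $\varepsilon$ rather than all. For Gaussian disorder with $W<\sqrt\pi$, we have in general only the two bounds; monotonicity of $\gamma$ in the hopping would make them equal. The argument does not describe perturbed eigenstates in the degenerate sectors. Nor does it extend to the tree, where all chains have the same hopping and the gap estimate of Sec. V A fails. The incommensurate potential of Ref. [1] has not been considered.
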